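\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theoremintro}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Definition}[Theorem]{\bf Definition}

\newcommand{\acts}{\curvearrowright}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sub}{\subseteq}
\newcommand{\calT}{\mathcal T}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Tarski numbers of group actions by counting edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Golan proved that for each $k\ge 4$ the free group of rank $k-1$ has a faithful transitive action with Tarski number $k$. We give a short proof, based on Hall's marriage theorem and the fact that a finite forest has fewer edges than vertices. The same construction gives her action with Tarski number $6$ whose restrictions to finite index subgroups have unbounded Tarski numbers. We also show that no such action has Tarski number $5$.
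\end{abstract}

\maketitle

\section{Introduction}

All actions in this paper are right actions on nonempty sets.

\begin{Definition}
Let $S_1,S_2$ be finite subsets of a group $G$. A \emph{paradoxical decomposition} of an action $G\acts X$ with \emph{translating sets} $S_1,S_2$ is a family of pairwise disjoint, possibly empty, pieces $P_{i,s}\sub X$, where $i\in\{1,2\}$ and $s\in S_i$, such that
$$X=\bigcup_{s\in S_1}P_{1,s}\,s=\bigcup_{s\in S_2}P_{2,s}\,s.$$
The \emph{Tarski number} $\calT(G\acts X)$ is the least value of $|S_1|+|S_2|$ over all such decompositions, or $\infty$ if there are none.
\end{Definition}

No piece can be all of $X$, so $|S_i|\ge 2$ and Tarski numbers are at least $4$. The value $4$ is attained by a non-abelian free group acting on itself \cite{Wag}. Ershov, Golan and Sapir \cite{EGS} found groups whose actions on themselves have Tarski numbers $5$ and $6$. For general actions, Golan \cite{Go} showed that all values occur. Our purpose is to simplify the proof of her theorem, which we state in its strongest form.

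\begin{Theoremintro}[{\cite[Theorem 1 and Corollary 4.7]{Go}}]\label{thm:1}
Let $k\ge 4$ and let $F$ be free of rank $k-1$. There is a faithful transitive action $F\acts X$ with $\calT(F\acts X)=k$. Moreover, whenever $m,n\ge 2$ and $m+n=k$, this action has a paradoxical decomposition with translating sets of sizes $m$ and $n$.
\end{Theoremintro}

The proof in \cite{Go} attaches to a ray the Stallings cores of the derived subgroups of all $(k-3)$-generated subgroups of $F$. Nielsen reduction provides room for the attachments. An induction on the rank shows that each of these derived subgroups meets trivially all conjugates of a suitable free factor of rank two. The Schreier graph is then divided into regions on which these factors act freely, and this gives the upper bound. The lower bound comes from the amenability of abelian groups, and the last assertion of the theorem takes a second induction.

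We keep Golan's plan of listing all $(k-3)$-tuples and using one spare generator to connect the corresponding graphs. There are two changes. First, we show by one count that an action of a free group is paradoxical, with the obvious translating sets, as soon as its point stabilizers have smaller rank than the group (Proposition~\ref{count}). We can therefore give each tuple a common fixed point, which makes the lower bound immediate. Second, we connect the orbits by an explicit change in one permutation (Lemma~\ref{join}). Cores, Nielsen reduction, derived subgroups, amenability and both inductions are no longer needed.

Verifying Hall's condition by counting the edges of a forest is a known device: it is used for Tarski numbers $5$ and $6$ in \cite{EGS}, \cite[Proposition 2.2]{Go5} and \cite[Lemma 5.4]{Go}. The observation here is that, combined with a bound on the rank, it gives the exact value for every $k$. From the literature, our proof of Theorem~\ref{thm:1} takes only Hall's theorem and the usual basis of the fundamental group of a graph. Both are stated below.

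The second theorem of \cite{Go} comes out of the same construction.

\begin{Theoremintro}[{\cite[Theorem 2]{Go}}]\label{thm:2}
The free group of rank $3$ has a faithful transitive action with Tarski number $6$ whose restrictions to finite index subgroups have unbounded Tarski numbers.
\end{Theoremintro}

Golan left open whether $5$ can take the place of $6$. Proposition~\ref{five} shows that it cannot, for any group.

\vskip .12cm
{\bf Organization.} Section~\ref{background} recalls two standard lemmas on Tarski numbers, with proofs. The edge count is in Section~\ref{graphs}, and Section~\ref{construction} completes the proof of Theorem~\ref{thm:1}. Section~\ref{unbounded}, which is not needed for Theorem~\ref{thm:1}, deals with Theorem~\ref{thm:2}.

\section{Tarski numbers of group actions}\label{background}

If $S_1,S_2$ are translating sets, then so are $S_1g_1,S_2g_2$ for all $g_1,g_2\in G$, with the same pieces. Thus we may always take $1\in S_1\cap S_2$. The following lemma is the fixed point version of an observation of Ozawa (see \cite[Section 4.1]{EGS} and \cite[Lemma 5.2]{Go}).

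\begin{Lemma}\label{lower}
Suppose that in the action $G\acts X$ every set of at most $n$ elements of $G$ has a common fixed point. Then $\calT(G\acts X)\ge n+3$.
\end{Lemma}

\begin{proof}
Suppose that $S_1,S_2$ are translating sets with $1\in S_1\cap S_2$ and $|S_1|+|S_2|\le n+2$. Then $S_1\cup S_2$ has at most $n$ nontrivial elements, so it fixes a point $o$. For each $i$ there is $s\in S_i$ with $o=os^{-1}\in P_{i,s}$. So $o$ lies in two different pieces, which is impossible.
\end{proof}

Hall's theorem, in the form proved in \cite{Hall}, says that a family $(C_\alpha)_{\alpha\in I}$ of finite sets has a system of distinct representatives if and only if $|\bigcup_{\alpha\in J}C_\alpha|\ge |J|$ for every finite $J\sub I$. It has the following well-known consequence (cf.\ \cite[Lemma 2.5 and Theorem 2.6]{EGS}).

\begin{Lemma}\label{hall}
Finite sets $S_1,S_2\sub G$ are translating sets for $G\acts X$ if and only if
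\begin{equation}\label{eq:hall}
|A_1S_1^{-1}\cup A_2S_2^{-1}|\ge |A_1|+|A_2|\qquad\text{for all finite }A_1,A_2\sub X.
\end{equation}
\end{Lemma}

\begin{proof}
Condition \eqref{eq:hall} is Hall's condition for the sets $vS_i^{-1}$, indexed by $(v,i)\in X\times\{1,2\}$. Given distinct representatives $f(v,i)=v\,s(v,i)^{-1}$ with $s(v,i)\in S_i$, the sets $P_{i,s}=\{f(v,i): s(v,i)=s\}$ form a paradoxical decomposition. Conversely, given a decomposition, choose for each $(v,i)$ an element $s\in S_i$ with $vs^{-1}\in P_{i,s}$. These representatives are distinct: the point $vs^{-1}$ determines its piece, hence $i$ and $s$, and hence $v$.
\end{proof}

\section{Schreier graphs and ranks}\label{graphs}

Let $G$ be a free group with a finite basis $B$, acting transitively on $X$. The \emph{Schreier graph} has vertex set $X$ and, for each $(v,b)\in X\times B$, one edge $e(v,b)$ from $vb^{-1}$ to $v$, labeled $b$. Loops and multiple edges are allowed. The fundamental group of this graph is isomorphic to a point stabilizer, and for any spanning tree $T$ it is free with a basis indexed by the edges outside $T$ \cite[Section 1.A]{Hat}.

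\begin{Lemma}\label{forest}
Suppose that a point stabilizer is generated by at most $n$ elements. If $V\sub X$ is finite and nonempty, and $E$ is a set of edges with both ends in $V$, then $|V|\ge |E|-n+1$.
\end{Lemma}

\begin{proof}
The stabilizer has rank at most $n$, so at most $n$ edges lie outside a spanning tree $T$. The edges of $E$ that lie in $T$ form a forest on $V$, so there are at most $|V|-1$ of them.
\end{proof}

\begin{Proposition}\label{count}
Let $G$ be free with a finite basis $B=B_1\sqcup B_2$, where $B_1,B_2\ne\emptyset$. Suppose that each point stabilizer of $G\acts X$ is generated by fewer than $|B|$ elements. Then the sets $S_i=\{1\}\cup B_i$ are translating sets for $G\acts X$.
\end{Proposition}

\begin{proof}
We can decompose each orbit separately, so assume that the action is transitive. We check \eqref{eq:hall}. It is clear if $A_1$ or $A_2$ is empty, because $1\in S_1\cap S_2$. Otherwise put
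\begin{equation}\label{eq:VE}
V=A_1S_1^{-1}\cup A_2S_2^{-1},\qquad E=\{e(v,b): v\in A_i,\ b\in B_i,\ i=1,2\}.
\end{equation}
The set $E$ consists of $|A_1||B_1|+|A_2||B_2|$ edges, all with both ends in $V$. Lemma~\ref{forest} with $n=|B_1|+|B_2|-1$ gives
\begin{align*}
|V|&\ge |A_1||B_1|+|A_2||B_2|-|B_1|-|B_2|+2\\
&=|A_1|+|A_2|+\sum_{i=1}^2(|A_i|-1)(|B_i|-1)\ \ge\ |A_1|+|A_2|.\qedhere
\end{align*}
\end{proof}

\section{Construction of the actions}\label{construction}

Let $G$ be a free group with a finite nonempty basis $B$, and let $F$ be the free group on $B\sqcup\{z\}$. Let $\pi\colon F\to G$ be the homomorphism which fixes $B$ pointwise and sends $z$ to $1$. We view elements of $F$ as reduced words. The prefixes of a word include $1$ and the word itself.

\begin{Lemma}\label{join}
Let $(W_i)_{i\in\Z}$ be finite subsets of $F$ such that each $K_i=\la\pi(W_i)\ra$ has infinite index in $G$. Then there is a faithful transitive action $F\acts X$ such that
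\begin{enumerate}
\item each $W_i$ has a common fixed point;
\item the stabilizer in $G$ of any point is trivial or conjugate in $G$ to some $K_i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let
$$X=F\sqcup\bigsqcup_{i\in\Z}K_i\backslash G.$$
We start with the action $(v,w)\mapsto vw$ in which $F$ acts on itself by right multiplication and on each coset space through $\pi$. The coset $o_i=K_i$ is fixed by $W_i$. Since $K_i\backslash G$ is infinite, it contains a point $v_i$ which is not of the form $o_iu$ with $u$ a prefix of a word in $W_i$.

Now change the permutation $z$, and only $z$, by replacing the arrows $z^i\mapsto z^{i+1}$ and $v_i\mapsto v_i$ with
$$z^i\mapsto v_i\mapsto z^{i+1}\qquad (i\in\Z).$$
The old and the new $z$ both permute the set $D=\{z^i,v_i:i\in\Z\}$, and they agree outside it. As $F$ is free, we obtain a new action $(v,w)\mapsto v\cdot w$. Reading $w$ letter by letter, we see that
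\begin{equation}\label{eq:agree}
v\cdot w=vw\quad\text{if } vu\notin D\text{ for every prefix $u$ of $w$}.
\end{equation}

For the new action, (1) follows from \eqref{eq:agree} with $v=o_i$, and (2) holds because the action of $G$ has not changed.

The new action is transitive. Indeed, the subset $F\sub X$ still lies in one orbit, since the only arrows removed from it are $z^i\mapsto z^{i+1}$, and $z^i\cdot z^2=z^{i+1}$. This orbit contains each $v_i$, and hence its $G$-orbit $K_i\backslash G$.

It is also faithful. Given $w\ne 1$, take $b\in B$ and an integer $N$ greater than the length of $w$. For each prefix $u$ of $w$, the exponent sum of $b$ in $b^Nu$ is positive, so $b^Nu\notin D$. By \eqref{eq:agree}, $b^N\cdot w=b^Nw\ne b^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Take $|B|=k-2$, so that $F$ has rank $k-1$. Let $(W_i)_{i\in\Z}$ list all subsets of $F$ with at most $k-3$ elements. Each $K_i$ is generated by at most $k-3$ elements. It has infinite index in $G$, because its image in the abelianization $\Z^{k-2}$ does. Let $F\acts X$ be the faithful transitive action of Lemma~\ref{join}.

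By (1) and Lemma~\ref{lower}, $\calT(F\acts X)\ge k$. Given $m,n\ge 2$ with $m+n=k$, split $B$ into parts of sizes $m-1$ and $n-1$. By (2), Proposition~\ref{count} applies to $G\acts X$ and gives translating sets of sizes $m$ and $n$. In particular $\calT(F\acts X)=k$.
\end{proof}

\section{Restrictions to finite index subgroups}\label{unbounded}

Call a finite set $U\sub G$ \emph{doubling} for $G\acts X$ if $|AU|\ge 2|A|$ for all finite $A\sub X$. In that case \eqref{eq:hall} holds with $S_1=S_2=U^{-1}$, so $\calT(G\acts X)\le 2|U|$. Conversely, if $S_1,S_2$ are translating sets, then $(S_1\cup S_2)^{-1}$ is doubling. In particular, a paradoxical set is infinite.

We also recall why the restriction of a paradoxical action to a finite index subgroup $H$ has finite Tarski number. Let $U$ be doubling, write $G=HR$ with $R$ finite, and choose $j$ with $2^j\ge 2|R|$. Then $U^j\sub U'R$ for some finite $U'\sub H$, and $U'$ is doubling because $|AU'||R|\ge|AU^j|\ge 2^j|A|$.

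The next proof is a quantitative form of the argument of \cite[Lemma 5.5]{Go}.

\begin{Proposition}\label{five}
Let $G$ be any group. If $\calT(G\acts X)\le 5$, then $\calT(H\acts X)\le 80$ for every finite index subgroup $H\le G$.
\end{Proposition}

\begin{proof}
We may take translating sets $S_1=\{1,a\}$ and $S_2$ with $|S_2|\le 3$. Choose $r\ge 1$ such that all conjugates of $a^r$ lie in $H$, and put
$$U=\{1\}\cup\{g^{-1}a^{-r}g:g\in S_2\}\sub H.$$
Given a finite set $A\sub X$, let $C=AS_2^{-1}$, $A_1=\bigcup_{j=0}^{r-1}Ca^{-j}$ and $A_2=A$. Then $A_1S_1^{-1}\cup A_2S_2^{-1}=A_1\cup Ca^{-r}$ and $C\sub A_1$. Hence \eqref{eq:hall} gives
$$|A|\le |Ca^{-r}\setminus C|\le\sum_{g\in S_2}|Ag^{-1}a^{-r}\setminus Ag^{-1}|
=\sum_{g\in S_2}|Ag^{-1}a^{-r}g\setminus A|\le 3\,|AU\setminus A|.$$
So $|AU|\ge\frac43|A|$ for all finite $A$. As $(4/3)^3>2$, the set $U^3$ is doubling. It has at most $1+3+9+27=40$ elements.
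\end{proof}

From now on $G$ is free of rank $2$, and $F$ and $\pi$ are as in Section~\ref{construction}. Fix a normal subgroup $L$ of index $3$ in $G$. By Schreier's index formula $L$ is free of rank $4$. Split a basis of $L$ into two pairs $B_1,B_2$, and put $S_i=\{1\}\cup B_i$. Since $G$ is residually finite, for each $n\ge 1$ it has a finite index normal subgroup $N_n\le L$ whose nontrivial elements all have length at least $2n$ in the basis $B_1\cup B_2$. Call a subgroup \emph{small} if, for some $n$, it lies in $N_n$ and is generated by at most $n$ elements. Conjugates in $G$ of small subgroups are small.

\begin{Lemma}\label{six}
If all point stabilizers of $G\acts X$ are small, then $S_1,S_2$ are translating sets for $G\acts X$.
\end{Lemma}

\begin{proof}
It suffices to treat one orbit of $L$. The stabilizers of its points are conjugate, so for a single $n$ they all lie in $N_n\le L$ and are generated by at most $n$ elements. Define $V$ and $E$ by \eqref{eq:VE}, in the Schreier graph of this orbit with respect to $B_1\cup B_2$. Then $|E|=2(|A_1|+|A_2|)$, so we need $|V|\ge |E|/2$. This is clear if $E$ forms a forest. Otherwise $E$ contains a simple cycle, whose label is a nontrivial reduced word lying in $N_n$. Hence $|E|\ge 2n$, and Lemma~\ref{forest} gives $|V|>|E|-n\ge |E|/2$.
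\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
The subgroups $H_n=\pi^{-1}(N_n)$ have finite index in $F$. Let $(W_i)_{i\in\Z}$ list all sets $W$ such that $W\sub H_n$ and $|W|\le n$ for some $n$. Each $K_i=\la\pi(W_i)\ra$ is small, so $K_i\backslash G$ is paradoxical by Lemma~\ref{six}, and therefore infinite. Let $F\acts X$ be the faithful transitive action of Lemma~\ref{join}.

By Lemma~\ref{join}(1) and Lemma~\ref{lower}, $\calT(H_n\acts X)\ge n+3$ for every $n$. Proposition~\ref{five} then forces $\calT(F\acts X)\ge 6$. By Lemma~\ref{join}(2) and Lemma~\ref{six}, $\calT(F\acts X)\le 6$.
\end{proof}

\end{document}
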